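# Measure-valued solutions of the compressible Euler equations by one separation argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Cavalletti, Sedjro and Westdickenberg that the compressible Euler equations on $\mathbb R^d$ have global measure-valued solutions for all finite-energy data with bounded nonnegative specific entropy and finite second moment. No approximate evolution is constructed: there is no time stepping, viscosity or Galerkin system. The proof consists of an explicit Legendre transform, an inequality for a single test function, and the separation of a point from a compact convex set in $\mathbb R^n$. It yields one Young measure in place of two, together with the energy inequality.

## 1. Introduction

### 1.1 The theorem

Fix $d\ge1$, $\gamma>1$, $\kappa>0$ and $T>0$. As in [CSW], the initial data are a probability measure $\bar\rho=\bar r\,dx$ on $\mathbb R^d$ with finite second moment, a velocity $\bar v\in L^2(\bar\rho)$ with $\int\bar v\,d\bar\rho=0$, and a specific entropy $0\le\bar S\in L^\infty(\bar\rho)$, such that
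$$
\bar E:=\int\Big(\tfrac12\bar r|\bar v|^2+\kappa e^{\bar S}\bar r^\gamma\Big)dx<\infty .
$$
Put $M=1+\bar E$, $\ S_{\max}=\|\bar S\|_{L^\infty(\bar\rho)}$ and $\mathrm{Ent}=\int\bar S\,d\bar\rho$.

**States.** For $z=(r,v,S)$ in $X=[0,\infty)\times\mathbb R^d\times[0,S_{\max}]$, define the pressure, the energy and a weight by
$$
P=(\gamma-1)\kappa e^Sr^\gamma,\qquad E=\tfrac12r|v|^2+\kappa e^Sr^\gamma,\qquad h=r+E .
$$
The Euler equations read $\partial_tu(z)+\operatorname{div}F(z)=0$, where
$$
u(z)=(r,\ rv,\ rS)\in\mathbb R^{d+2},\qquad F(z)=(rv,\ rv\otimes v+PI,\ rSv)\in\mathbb R^{(d+2)\times d}.
$$

Let $f_1,\dots,f_N$ be the components of $r,\ rv,\ rS,\ rSv,\ rv\otimes v,\ P$. After cancelling the factor $r$, each $f_j/h$ is bounded and continuous on $X$. In particular $|u|+|F|\le Ch$.

A dot denotes one-point compactification. Let $\mathfrak X$ be the closure of $X$, embedded in $\dot X\times\mathbb R^N$ by $z\mapsto\big(z,(f_j/h)(z)_{j\le N}\big)$. This is the compactification of [CSW, §6.5]. It is a compact metrizable space to which every $f_j/h$ extends continuously.

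**Young measures.** A *profile* is a Borel map $y:\mathbb R^d\to X$ with $\int h(y)\,dx\le M$. The initial datum $\bar z=(\bar r,\bar v,\bar S)$ is a profile. A *field* is a Borel map $z:[0,T]\times\mathbb R^d\to X$ such that every $z(t,\cdot)$ is a profile. A field need not satisfy any equation.

Each field defines a measure $\nu^z$ on the compact space $Q=[0,T]\times\dot{\mathbb R}^d\times\mathfrak X$ by
$$
\int_Q\phi\,d\nu^z=\int_0^T\!\!\int_{\mathbb R^d}\phi\big(t,x,z(t,x)\big)\,h\big(z(t,x)\big)\,dx\,dt .
$$
Let $\mathcal Y$ be the weak* closure of the set of all $\nu^z$. It is compact and metrizable.

The time marginal of any $\nu\in\mathcal Y$ is at most $M\,dt$. So $\nu=\nu_t\,dt$ with each $\nu_t$ of mass at most $M$, and
$$
\mathcal Y\subset L^\infty_w\big([0,T];\mathcal M_+(\dot{\mathbb R}^d\times\mathfrak X)\big).
$$
Every $\nu\in\mathcal Y$ is the limit of a sequence $\nu^{z_n}$. By density, the convergence holds against all of $L^1(0,T;C(\dot{\mathbb R}^d\times\mathfrak X))$. Thus the elements of $\mathcal Y$ are Young measures generated by sequences of functions, in the same sense as in [CSW, §6.5]. For $f$ in the span of the $f_j$, write
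$$
[f]_t(dx)=\int_{\mathfrak X}\frac fh(\mathfrak x)\,\nu_t(dx,d\mathfrak x).
$$

**Spaces of measures.** We write $\langle\mu,\zeta\rangle=\int\zeta\cdot d\mu$.

- $\mathcal P_2$ is the space of probability measures with finite second moment, with the Wasserstein distance $W_2$.
- $\mathcal M_{\rm Ent}$ is the analogous space of measures of mass $\mathrm{Ent}$, with the rescaled distance.
- $\mathcal M_K$ is the space of $\mathbb R^d$-valued measures with zero mean and finite first moment. Its norm is $\sup\{\langle m,\zeta\rangle:\ |\zeta|\le1,\ \operatorname{Lip}\zeta\le1\}$.

**Theorem.** *There is $\nu\in\mathcal Y$, with $\nu_t$ defined and carried by $\mathbb R^d\times\mathfrak X$ for every $t\in[0,T]$, such that $(\rho_t,m_t,\sigma_t):=[u]_t$ has the following properties.*

**(a)** $\rho\in\operatorname{Lip}([0,T];\mathcal P_2)$, $\ \sigma\in\operatorname{Lip}([0,T];\mathcal M_{\rm Ent})$ *and* $m\in\operatorname{Lip}([0,T];\mathcal M_K)$.

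**(b)** $(\rho_0,m_0,\sigma_0)=(\bar\rho,\ \bar v\bar\rho,\ \bar S\bar\rho)$.

**(c)** *For every $t$ we have $m_t=v_t\rho_t$ and $\sigma_t=S_t\rho_t$, with $v_t\in L^2(\rho_t)$ and $0\le S_t\le S_{\max}$.*

**(d)** *The equations*
$$
\partial_t\rho+\operatorname{div}[rv]=0,\qquad
\partial_tm+\operatorname{div}[rv\otimes v]+\nabla[P]=0,\qquad
\partial_t\sigma+\operatorname{div}[rSv]=0,
$$
*with the initial values (b), hold against every test function $\eta(t)\zeta(x)$ with $\eta\in C^1_c([0,T))$, $\zeta\in C^1(\mathbb R^d)$ and $\nabla\zeta$ bounded.*

**(e)** $[E]_t(\mathbb R^d)\le\bar E$ *for every $t$.*

Statements (a)–(d) contain the main theorem of [CSW] (Theorem 1.8, "Global Existence"), with their two Young measures taken to be $\nu^1=\nu^2=\nu$. Their test class $\mathfrak A$ consists of the $C^1$ functions whose gradient has a limit at infinity, so it is covered by (d). The isentropic case is $\bar S=0$. The pressureless variant is treated in Section 5.

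### 1.2 Previous proofs

Measure-valued solutions go back to DiPerna [D] and DiPerna–Majda [DM]. For compressible flow they go back to Neustupa [N] and Kröner–Zajączkowski [KZ]. The only proof I know of the theorem in the above form is that of [CSW]. The following are the approaches to compare with.

1. **Variational time stepping.** The proof in [CSW] minimizes a functional over monotone transport maps in each time step. It uses a lower semicontinuity theorem in $BV$, a description of the polar cone of the monotone maps, determinant inequalities, a discrete energy balance and two time interpolations. The two interpolations produce two Young measures.

2. **Vanishing viscosity.** Březina [Bz] obtains measure-valued solutions of the full system on bounded domains in $\mathbb R^3$; see also [BFH]. The passage to the limit is short, but it rests on a global existence theory for a viscous compressible system.

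3. **Energy-variational solutions.** The closest approach, and the most economical one I know, is due to Eiter and Lasarzik [EL] and is extended in [ELS]. It covers abstract conservation laws, including isentropic Euler on the torus. One convexifies the flux term by adding a weighted energy, solves a saddle-point problem in every time step, and sends the step to zero. Defect measures are then recovered by a Hahn–Banach argument [EL, ELW].

Space-time convex duality, with test functions as Lagrange multipliers, was applied to the Euler equations and to conservation laws by Brenier [Br1, Br2]. For barotropic fluids with continuous vacuum-free data, Vorotnikov [V] proves existence of dual solutions and absence of a duality gap.

### 1.3 What is new

The equations in (d) are linear in $\nu$, and $\mathcal Y$ is compact and convex. It is therefore enough to treat one test function $\Phi$ at a time, and to find one field whose residual against $\Phi$ is nonpositive.

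The new step, Lemma 2, writes down such a field on the whole interval $[0,T]$. At each time it is the profile that maximizes $\int u\cdot\Phi(t)\,dx$. For this field the flux term is an exact divergence and the time term is an exact derivative.

This removes three stages common to the proofs above: solving an approximate problem, proving its energy estimate, and proving its consistency. The convexifying weight of [EL] is not needed either. Apart from basic measure theory, the only quoted result is a textbook bound for $W_2$ along the linear continuity equation. It is used only for (a). The statement also improves on [CSW, Theorem 1.8] through $\nu^1=\nu^2$ and (e).

Several ingredients are borrowed. The identity (2) below is Godunov's potential form of the flux [G]. Its use in a minimax argument, where a test function is answered by the Legendre-dual state, is taken from the single time step of [EL]. The space-time duality viewpoint is Brenier's. Convexification by rapid switching in time is classical [Y].

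## 2. The pressure as a Legendre transform

For $w=(a,b,c)\in\mathbb R\times\mathbb R^d\times\mathbb R$, let
$$
\Pi(w)=\sup_{z\in X}\big(w\cdot u(z)-h(z)\big).\tag{1}
$$

**Lemma 1.** *The supremum in (1) is attained at a state $Z(w)$ with the following properties. The map $Z$ is Borel, $Z(0)=(0,0,0)$, the function $h\circ Z$ is continuous, and $P\circ Z=\Pi$. Moreover,*
$$
\int_{\mathbb R^d}F\big(Z(w(x))\big):\nabla w(x)\,dx=0\qquad\text{for all }w\in C^1_c(\mathbb R^d;\mathbb R^{d+2}).\tag{2}
$$

*Proof.* With $q=a+\frac12|b|^2-1$, we have
$$
w\cdot u(z)-h(z)=r(q+cS)-\kappa e^Sr^\gamma-\tfrac r2|v-b|^2 .
$$
So we take $v=b$. For fixed $S$, the unique best $r$ is given by
$$
\kappa\gamma e^Sr^{\gamma-1}=(q+cS)_+ .
$$
The resulting value is $(\gamma-1)\kappa e^Sr^\gamma=P$. It equals a positive constant times $g(S)^{\gamma/(\gamma-1)}$, where $g(S)=(q+cS)_+e^{-S/\gamma}$.

Where $g>0$, the derivative $g'$ has the sign of $\gamma c-(q+cS)$. Hence $g$ attains its maximum over $[0,S_{\max}]$ at $S=0$ if $c\le0$, and at the point nearest to $\gamma-q/c$ if $c>0$. These formulas define a Borel, locally bounded maximizer $Z(w)$. It has velocity $b$ and satisfies $P\circ Z=\Pi$ and $Z(0)=(0,0,0)$.

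If $g\not\equiv0$ on $[0,S_{\max}]$, then $Z(w)$ is the only maximizer in (1). Otherwise every maximizer has $r=0$. In both cases all maximizers have the same value of $u$. If $w_k\to w$, then every limit point of $Z(w_k)$ is a maximizer for $w$. Therefore $u\circ Z$ is continuous. By (1),
$$
u(Z(w))\cdot(w'-w)\le\Pi(w')-\Pi(w)\le u(Z(w'))\cdot(w'-w).
$$
So $\Pi\in C^1$ with $\nabla\Pi=u\circ Z$, and $h(Z(w))=w\cdot\nabla\Pi(w)-\Pi(w)$ is continuous.

Finally, let $w=(a,b,c)$ be a $C^1_c$ function of $x$. For any state $z$,
$$
F(z):\nabla w=u(z)\cdot(v\cdot\nabla)w+P(z)\operatorname{div}b .
$$
At $z=Z(w)$ we have $v=b$, $u=(\nabla\Pi)(w)$ and $P=\Pi(w)$. The right side is then $\operatorname{div}\big(\Pi(w)\,b\big)$, whose integral vanishes. ∎

## 3. Existence of the Young measure

For $\Phi\in C^1_c([0,T)\times\mathbb R^d;\mathbb R^{d+2})$ and $\nu\in\mathcal Y$, define the residual
$$
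R(\nu,\Phi)=\int_Q\Big(\frac uh\cdot\partial_t\Phi+\frac Fh:\nabla\Phi\Big)d\nu+\int u(\bar z)\cdot\Phi(0)\,dx .
$$
It is continuous and affine in $\nu$, and linear in $\Phi$. For $\nu=\nu^z$, the first term is $\iint\big(u(z)\cdot\partial_t\Phi+F(z):\nabla\Phi\big)\,dx\,dt$.

**Lemma 2.** *For every $\Phi$ there is a field $z$ with $R(\nu^z,\Phi)\le0$.*

*Proof.* Let
$$
H(t)=\sup\Big\{\int u(y)\cdot\Phi(t)\,dx:\ y\text{ a profile}\Big\}.
$$
Since $\int|u(y)|\,dx\le CM$ for every profile, $H$ is finite and Lipschitz. Clearly $H(T)=0$. Since the vacuum and $\bar z$ are profiles,
$$
H\ge0,\qquad H(0)\ge\int u(\bar z)\cdot\Phi(0)\,dx .\tag{3}
$$

*The supremum is attained.* For $\lambda\ge0$, put
$$
G(t,\lambda)=\int h\big(Z(\lambda\Phi(t,x))\big)\,dx .
$$
By Lemma 1, the integrand is continuous and vanishes outside the support of $\Phi$. So $G$ is continuous, and $G(t,0)=0$.

Every profile $y$ satisfies $\lambda\Phi\cdot u(y)-h(y)\le\Pi(\lambda\Phi)$ pointwise. Integrating and taking the supremum over $y$ gives
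$$
\lambda H(t)-M\ \le\ \int\Pi(\lambda\Phi(t))\,dx\ =\ \lambda\int u\big(Z(\lambda\Phi(t))\big)\cdot\Phi(t)\,dx-G(t,\lambda).\tag{4}
$$

Suppose $H(t)>0$. Since $\Pi=P\circ Z\le(\gamma-1)\,h\circ Z$, the inequality in (4) shows that $G(t,\lambda)\to\infty$ as $\lambda\to\infty$. So there is a smallest $\lambda(t)>0$ with $G(t,\lambda(t))=M$. Then $Z(\lambda(t)\Phi(t))$ is a profile, and by (4) it attains $H(t)$.

If $H(t)=0$, put $\lambda(t)=0$. Then $Z(\lambda(t)\Phi(t))$ is the vacuum, which again attains $H(t)$.

Because $G$ and $H$ are continuous, $t\mapsto\lambda(t)$ is lower semicontinuous, hence Borel. Thus
$$
z(t,x)=Z\big(\lambda(t)\Phi(t,x)\big)
$$
is a field, and $z(t)$ attains $H(t)$ for every $t$.

*The flux term.* For every $t$ we have $\int F(z(t)):\nabla\Phi(t)\,dx=0$. If $\lambda(t)>0$, this is (2) with $w=\lambda(t)\Phi(t)$. If $\lambda(t)=0$, then $F(z(t))=0$.

*The time term.* Let $H$ be differentiable at $t\in(0,T)$. The function $s\mapsto H(s)-\int u(z(t))\cdot\Phi(s)\,dx$ is nonnegative and vanishes at $s=t$. Its derivative there is zero, so
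$$
H'(t)=\int u(z(t))\cdot\partial_t\Phi(t)\,dx .
$$

Combining the two terms and using (3), we obtain
$$
R(\nu^z,\Phi)=\int_0^TH'(t)\,dt+\int u(\bar z)\cdot\Phi(0)\,dx=-H(0)+\int u(\bar z)\cdot\Phi(0)\,dx\le0 .\qquad∎
$$

**Proposition 3.** *There is $\nu\in\mathcal Y$, with no mass on $\{x=\infty\}$, such that $R(\nu,\Phi)=0$ for all $\Phi$.*

*Proof.* *The set $\mathcal Y$ is convex.* Given fields $z$ and $z'$, cut $[0,T]$ into $2n$ equal intervals and use $z$ and $z'$ on them alternately. The result $z_n$ is a field, because the constraint is imposed at each time separately. The indicator function of the union of the odd intervals tends to $\frac12$ weak* in $L^\infty(0,T)$. Hence $\nu^{z_n}\to\frac12(\nu^z+\nu^{z'})$. Since $\mathcal Y$ is closed, it is midpoint convex, and therefore convex.

*Separation.* Suppose that no $\nu\in\mathcal Y$ has all its residuals equal to zero. By compactness, finitely many of the open sets $\{R(\cdot,\Phi)\ne0\}$ cover $\mathcal Y$, say those of $\Phi_1,\dots,\Phi_n$. Then the compact convex set
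$$
\big\{\big(R(\nu,\Phi_1),\dots,R(\nu,\Phi_n)\big):\ \nu\in\mathcal Y\big\}\subset\mathbb R^n
$$
does not contain $0$. Let $\alpha$ be its point nearest to $0$. Then
$$
R\Big(\nu,\sum_i\alpha_i\Phi_i\Big)\ge|\alpha|^2>0\qquad\text{for all }\nu\in\mathcal Y,
$$
which contradicts Lemma 2. So some $\nu=\lim\nu^{z_n}\in\mathcal Y$ has all its residuals equal to zero.

*Mass at infinity.* For all but countably many $\ell>0$ we have $\nu(\{|x|=\ell\})=0$. For such $\ell$, replace $z_n$ by the vacuum on $\{|x|>\ell\}$. The resulting measures converge to $\mathbf 1_{\{|x|\le\ell\}}\nu$, which therefore lies in $\mathcal Y$. Letting $\ell\to\infty$ gives $\mathbf 1_{\{x\ne\infty\}}\nu\in\mathcal Y$. This measure has the same residuals as $\nu$. ∎

## 4. Proof of the theorem

Take $\nu=\nu_t\,dt$ from Proposition 3, with every $\nu_t$ carried by $\mathbb R^d\times\mathfrak X$ and of mass at most $M$. The measures $[u]_t$ and $[F]_t$ have total variation at most $CM$. We read off (a)–(e) from the equations.

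**Step 1: the equations at every time.** Taking $\Phi=\eta(t)\zeta(x)$ with $\zeta\in C^1_c(\mathbb R^d;\mathbb R^{d+2})$, we get
$$
\langle[u]_t,\zeta\rangle=\int u(\bar z)\cdot\zeta\,dx+\int_0^t\langle[F]_s,\nabla\zeta\rangle\,ds\tag{5}
$$
for all $t$ outside a null set. The null set can be chosen independently of $\zeta$, because $C_c^1$ is separable in the $C^1$ norm.

For each exceptional $t$, choose non-exceptional times $t_k\to t$ such that $\nu_{t_k}$ converges weak*. Redefine $\nu_t$ as the restriction of the limit to $\mathbb R^d\times\mathfrak X$. This does not change $\nu$. Now (5) holds for all $t\in[0,T]$, because its right side is continuous in $t$. At $t=0$ it gives (b).

**Step 2: densities.** Since $r|v|^2\le2h$, the inequalities
$$
0\le\frac{rS}h\le S_{\max}\frac rh,\qquad\Big|\frac{rv}h\Big|^2\le2\,\frac rh,\qquad\Big|\frac{rSv}h\Big|^2\le2S_{\max}\frac{rS}h
$$
hold on $X$, and by continuity on $\mathfrak X$.

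The first gives $0\le\sigma_t\le S_{\max}\rho_t$. The second, with the Cauchy–Schwarz inequality for $\nu_t$, gives $|\langle m_t,\xi\rangle|^2\le2M\int|\xi|^2d\rho_t$ for all bounded Borel $\xi$. The third gives the analogous bound for $[rSv]_t$ and $\sigma_t$. By the Riesz representation theorem in $L^2$,
$$
m_t=v_t\rho_t,\quad\int|v_t|^2d\rho_t\le2M,\qquad\quad[rSv]_t=\tilde v_t\sigma_t,\quad\int|\tilde v_t|^2d\sigma_t\le2MS_{\max}.\tag{6}
$$
This proves (c).

**Step 3: moments and growing test functions.** Fix $\chi\in C^1_c(\mathbb R^d;[0,1])$ equal to $1$ near $0$, and put $\chi_k(x)=\chi(x/k)$ for $k\ge1$. The maps $\theta_k(x)=\chi_k(x)\,x$ have uniformly bounded gradients.

Let $A_k=\sup_t\int|\theta_k|^2d\rho_t$, which is finite. Test the first component of (5) with $|\theta_k|^2$ and use (6). This gives
$$
A_k\le\int|x|^2d\bar\rho+CT\sqrt{MA_k},
$$
with $C$ independent of $k$. So the $A_k$ are bounded, and Fatou's lemma gives $\sup_t\int|x|^2d\rho_t<\infty$. By Step 2, $\sigma_t$ has finite second moment and $m_t$ has finite first moment.

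Now let $\zeta\in C^1$ have bounded gradient. Then $|\chi_k\zeta|\le C(1+|x|)$ and $|\nabla(\chi_k\zeta)|\le C$, uniformly in $k$. Apply (5) to $\chi_k\zeta$ and let $k\to\infty$. Since $\nu$ has no mass at infinity, dominated convergence shows that (5) holds for $\zeta$. Multiplying (5) by $\eta'(t)$ and integrating in $t$ gives (d).

Constant $\zeta$ in (5) gives
$$
\rho_t(\mathbb R^d)=1,\qquad m_t(\mathbb R^d)=0,\qquad\sigma_t(\mathbb R^d)=\mathrm{Ent}.
$$
So the three curves take values in $\mathcal P_2$, $\mathcal M_K$ and $\mathcal M_{\rm Ent}$. Also $[E]_t(\mathbb R^d)=[h]_t(\mathbb R^d)-1\le M-1=\bar E$, which is (e).

**Step 4: Lipschitz continuity.** By (5) and mollification,
$$
|\langle[u]_t-[u]_s,\zeta\rangle|\le CM\operatorname{Lip}(\zeta)\,|t-s|
$$
for every Lipschitz $\zeta$. Hence $m$ is Lipschitz in $\mathcal M_K$, and $\rho$ and $\sigma$ are narrowly continuous. We now use the following standard fact.

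> **[AGS, Theorem 8.3.1].** Let $t\mapsto\mu_t\in\mathcal P_2$ be narrowly continuous and solve $\partial_t\mu+\operatorname{div}(\beta\mu)=0$ in distributions, where $\beta$ is a Borel vector field with $\|\beta_t\|_{L^2(\mu_t)}\le L$ for a.e. $t$. Then $W_2(\mu_s,\mu_t)\le L|t-s|$.

By (d) and (6), this applies to $\rho_t$ with velocity $v_t$, and to $\sigma_t/\mathrm{Ent}$ with velocity $\tilde v_t$. Jointly Borel versions of these velocities are given by the densities of $m_t\,dt$ with respect to $\rho_t\,dt$, and of $[rSv]_t\,dt$ with respect to $\sigma_t\,dt$. If $\mathrm{Ent}=0$, then $\sigma\equiv0$. This proves (a) and completes the proof of the theorem. ∎

## 5. Complements

**The pressureless case.** The paper [CSW] also treats $\kappa=0$, where $\bar\rho\in\mathcal P_2$ may be singular. The theorem holds in this case too, with $\bar E=\frac12\int|\bar v|^2d\bar\rho$ and with $u(\bar z)\,dx$ read as $(1,\bar v,\bar S)\bar\rho$. Neither Section 4 nor the convexity of $\mathcal Y$ used $\kappa>0$. So we only need a measure as in Proposition 3, and free transport provides one.

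The ratios $f_j/h$ no longer depend on $r$. Hence, as $r\to\infty$, the state $(r,v,S)$ converges in $\mathfrak X$ to a point, which we call $(\infty,v,S)$. Let $\nu_t$ be the image of $(1+\frac12|\bar v|^2)\bar\rho$ under
$$
x\mapsto\big(x+t\bar v(x),\ (\infty,\bar v(x),\bar S(x))\big).
$$
Then
$$
R(\nu,\Phi)=\int(1,\bar v,\bar S)\cdot\Big(\int_0^T\frac d{dt}\Phi(t,x+t\bar v)\,dt+\Phi(0,x)\Big)d\bar\rho=0 .
$$

To see that $\nu\in\mathcal Y$, fix $(x,v,S)$. Consider the field equal to $(r,v,S)$ on the ball of volume $M/h(r,v,S)$ centred at $x+tv$, and to the vacuum elsewhere. Letting $r\to\infty$ shows that $M\delta_{(x+tv,(\infty,v,S))}\,dt\in\mathcal Y$. The measure $\nu$ is the average of these measures with respect to the probability measure $M^{-1}(1+\frac12|\bar v|^2)\bar\rho$. Since $\mathcal Y$ is closed and convex, $\nu\in\mathcal Y$.

**The pressure is not lost.** Let $\kappa>0$ and $\nu=\lim\nu^{z_n}$, with $z_n=(r_n,v_n,S_n)$. Since $R(\nu^{z_n},\Phi)\to0$ for every $\Phi$, the fields $z_n$ are approximate solutions. They are an output of the proof, not an input.

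The pairs $(r_n,r_nS_n)$ are bounded in $L^\gamma((0,T)\times\mathbb R^d)$, so they converge weakly there to $(\rho,\sigma)$. In the variables $r$ and $s=rS$, the pressure is a multiple of $(re^{s/(\gamma r)})^\gamma$, which is convex. By weak lower semicontinuity, for a.e. $t$ the measure $\rho_t$ has a density and $[P]_t\ge P(\rho_t,S_t)\,dx$.

**Scope.** The argument proves the existence theorem of [CSW]. It says nothing about the convergence of their particular scheme, or about its relation to sticky particles in one dimension. Neither is part of the statement of that theorem.

## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

[BFH] D. Breit, E. Feireisl, M. Hofmanová, Dissipative solutions and semiflow selection for the complete Euler system, *Comm. Math. Phys.* 376 (2020); arXiv:1904.00622.

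[Br1] Y. Brenier, The initial value problem for the Euler equations of incompressible fluids viewed as a concave maximization problem, *Comm. Math. Phys.* 364 (2018); arXiv:1706.04180.

[Br2] Y. Brenier, Solution by convex minimization of the Cauchy problem for hyperbolic systems of conservation laws with convex entropy, arXiv:1710.03754.

[Bz] J. Březina, Existence of measure-valued solutions to a complete Euler system for a perfect gas, arXiv:1805.05570.

[CSW] F. Cavalletti, M. Sedjro, M. Westdickenberg, A variational time discretization for compressible Euler equations, *Trans. Amer. Math. Soc.* 371 (2019), 5083–5155; arXiv:1411.1012.

[D] R. J. DiPerna, Measure-valued solutions to conservation laws, *Arch. Rational Mech. Anal.* 88 (1985), 223–270.

[DM] R. J. DiPerna, A. J. Majda, Oscillations and concentrations in weak solutions of the incompressible fluid equations, *Comm. Math. Phys.* 108 (1987), 667–689.

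[EL] T. Eiter, R. Lasarzik, Existence of energy-variational solutions to hyperbolic conservation laws, *Calc. Var. Partial Differential Equations* 63 (2024); arXiv:2211.12307.

[ELS] T. Eiter, R. Lasarzik, M. Śliwiński, Existence and selection of solutions in the energy-variational framework with applications in fluid dynamics, arXiv:2601.20455.

[ELW] T. Eiter, R. Lasarzik, E. Wiedemann, On the equivalence of generalized solution concepts for systems of hyperbolic conservations laws in fluid dynamics, arXiv:2604.00957.

[G] S. K. Godunov, An interesting class of quasilinear systems, *Dokl. Akad. Nauk SSSR* 139 (1961), 521–523.

[KZ] D. Kröner, W. M. Zajączkowski, Measure-valued solutions of the Euler equations for ideal compressible polytropic fluids, *Math. Methods Appl. Sci.* 19 (1996), 235–252.

[N] J. Neustupa, Measure-valued solutions of the Euler and Navier–Stokes equations for compressible barotropic fluids, *Math. Nachr.* 163 (1993), 217–227.

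[V] D. Vorotnikov, A unified duality framework for barotropic, quantum and Korteweg fluids, arXiv:2602.18917.

[Y] L. C. Young, *Lectures on the Calculus of Variations and Optimal Control Theory*, Saunders, 1969.
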